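# Optimal pivotal inference in functional linear regression under unknown persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the squared $L^2$-norm of the slope in functional linear regression can be inferred from a time series. For separable Gaussian regressors with arbitrary temporal covariance, the minimax rate is given by an explicit effective sample size, which can be polynomially smaller than the Fisher information. We then construct a self-normalized statistic whose Student limit holds uniformly over short memory, long memory, local-to-unity and unit root regressors. These need not be Gaussian or separable. The resulting confidence intervals and tests of relevant hypotheses attain the minimax rate at every degree of persistence, without knowledge of the persistence or of any covariance operator.

## 1 Introduction

Consider observations from the functional linear model
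$$
Y_t=\int_0^1X_t(x)\beta(x)\,dx+\varepsilon_t,\qquad t=1,\dots,n. \tag{1.1}
$$
For independent data, optimal estimation of $\beta$ is well understood (Hall and Horowitz, 2007; Yuan and Cai, 2010; Meister, 2011). Often one wants to know whether the effect of the regressor is large enough to matter. This leads to the relevant hypotheses
$$
H_0:\ d_0\le\Delta\quad\text{versus}\quad H_1:\ d_0>\Delta,\qquad d_0=\|\beta\|_{L^2}^2 . \tag{1.2}
$$
Building on Dette, Kokot and Volgushev (2020), self-normalized tests for (1.2) were proposed by Kutta, Dierickx and Dette (2021) and Dette and Tang (2022). Their purpose is inference without estimation of the serial dependence. Their theory concerns a fixed slope and a stationary, weakly dependent sample. It leaves open what accuracy is possible, and whether the dependence can still be ignored when it is strong, as it often is for climate or economic curves.

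This paper answers both questions. Let $\beta$ have smoothness $s$, let the variances of the regressor's Fourier coefficients decay like $k^{-2a}$, and put $b=a+s$. The optimal accuracy is
$$
r_N=N^{-1/2}+N^{-4s/(4b+1)}, \tag{1.3}
$$
where $N$ is an effective sample size. For short memory errors it has the following order.

| Regressor | $N$ |
|---|---|
| short memory, or fractional of order $\gamma<1/2$ | $n$ |
| fractional of order $\gamma=1/2$ | $n\log n$ |
| fractional of order $\gamma\in(1/2,1]$ | $n^{\gamma(2b+1)/(b+\gamma)}$ |
| autoregressive root $\rho=\rho_n\in[0,1]$ | $\min\{n/(1-\rho),\ n^{(2b+1)/(b+1)}\}$ |

In particular, the rate $n^{-1}$ of finite-dimensional cointegration is unattainable, even for one Fourier coefficient of $\beta$. Section 2 establishes (1.3) in a Gaussian model with arbitrary temporal covariances. Section 3 contains the main result: one pivotal procedure attains (1.3) in all rows of the table simultaneously. The proofs are in Appendices A and B.

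With $N=n$, (1.3) is the known rate for quadratic functionals in white noise inverse problems (Butucea and Meziani, 2011). Pathak, Wainwright and Xiao (2023) give a variational formula for the minimax risk of linear targets under general random designs. Atanasov, Zavatone-Veth and Pehlevan (2024) compute the risk of ridge regression with correlated samples. Neither treats $d_0$ or confidence intervals. Work on persistent curves, such as Li, Robinson and Shang (2023) and Seo and Nam (2026), concentrates on a finite-dimensional dominant or nonstationary part. Phillips and Jiang (2025) study parametric curve autoregressions. To our knowledge, neither the rates for persistent regressors nor inference on $d_0$ that is uniform in the persistence has been obtained before.

We borrow several devices:

- products of independent estimates, in the tradition of Bickel and Ritov (1988);
- higher-order corrections of an inverse covariance (Robins et al., 2008; Kong and Valiant, 2018);
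- Student statistics of group estimates (Ibragimov and Müller, 2010);
- decorrelation by vanishing moments, as in wavelet analysis.

The definition of $N$ is related to the effective interference of Tse and Hanly (1999).

## 2 The information in a dependent sample

Fix an orthonormal basis $\{\varphi_k\}$ of $L^2([0,1])$ and constants $a>1/2$ and $s,Q>0$. With $\beta_k=\langle\beta,\varphi_k\rangle$, let
$$
\mathcal B=\Big\{\beta:\sum_kk^{2s}\beta_k^2\le Q\Big\},\qquad \theta_k=k^{-a}\beta_k .
$$
If $\Pi_k$ projects on the first $k$ coordinates, then $\|\theta-\Pi_k\theta\|^2\le Qk^{-2b}$. We write $\|\cdot\|$ for Euclidean and operator norms, and $c,C$ for generic positive constants. For a symmetric matrix, $A\asymp xI$ means that all eigenvalues are of order $x$.

**Assumption 1.** The regressors are centred and jointly Gaussian, with
$$\operatorname{cov}(\langle X_t,\varphi_k\rangle,\langle X_u,\varphi_l\rangle)=R_{tu}k^{-2a}\delta_{kl}.$$
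The error vector is $\mathcal N(0,S)$ and independent of the regressors. The matrices $R$ and $S$ are known and positive definite, and otherwise arbitrary.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $S^{-1}R$. Define $K>0$ and $N$ by
$$
N=K^{2b+1}=\sum_{j=1}^n\min(\lambda_j,K^{2b}). \tag{2.1}
$$
Dividing by $K^{2b}$ shows that there is exactly one solution.

**Theorem 2.1.** *Suppose that Assumption 1 holds and $N\to\infty$.*

*(i) There is an estimator with $\hat d-d_0=O_p(r_N)$ uniformly over $\mathcal B$.*

*(ii) For $\Delta\in(0,Q)$ and $\eta>0$ there is $c>0$ such that, for large $n$, every test between $\{\beta\in\mathcal B:d_0\le\Delta-cr_N\}$ and $\{\beta\in\mathcal B:d_0\ge\Delta+cr_N\}$ has maximal error probabilities with sum at least $1-\eta$.*

**Remark 2.1.** The Fisher information for $\theta_1$ is $\sum_j\lambda_j$. The cap in (2.1) arises because the unresolved part of the slope acts as a second error, of variance $K^{-2b}$, which is as persistent as the regressor. The proof shows that $\beta_1$ cannot be estimated faster than $N^{-1/2}$. For a random walk this is $n^{-1+1/(2b+2)}$, although the Fisher information is of order $n^2$.

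**Remark 2.2.** Testing $\beta=0$ can be much easier than (1.2). In (A.1) below, $y_1\sim\mathcal N(0,\lambda_1^{-1}+\|\theta\|^2)$, and Hölder's inequality gives $d_0\le Q^{a/b}\|\theta\|^{2s/b}$. For a random walk with white errors, $\lambda_1\asymp n^2$. Hence $y_1$ alone detects $d_0\gg n^{-2s/b}$, which is polynomially smaller than $r_N$ for all $a$ and $s$.

## 3 Pivotal inference under unknown persistence

### 3.1 The model

We now drop Assumption 1.

**Assumption 2 (Persistence).** For an unknown probability measure $\nu$ on $[0,1]$, which may depend on $n$,
$$
X_t=\sum_{j=0}^{t-1}\pi_jU_{t-j},\qquad \pi_j=\int\rho^j\,\nu(d\rho).
$$

The point mass at $0$ gives $X_t=U_t$, and the point mass at $\rho$ gives an autoregressive root. The Beta$(\gamma,1-\gamma)$ law gives fractional integration of order $\gamma$ (compare Granger, 1980).

**Assumption 3 (Short-run dynamics).** The sequences $\{U_t\}$ and $\{\varepsilon_t\}$ are independent of each other and centred. Each is a time-invariant function of the present and past of an i.i.d. sequence. Let $z_t$ denote $\varepsilon_t$, or $\langle U_t,v\rangle$ for any $v$ with $\sum_k k^{-2a}v_k^2=1$. Let $z_{t,\ell}$ be its version in which all but the last $\ell$ innovations are replaced by independent copies. For a constant $C_0\ge1$, all $\ell\ge1$ and all finitely supported $(f_t)$,
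$$
\operatorname{var}\Big(\sum_t f_tz_t\Big)\ge\frac{\|f\|^2}{C_0},\qquad
E e^{\sum_t f_tz_t}\le e^{C_0\|f\|^2},\qquad
E(z_t-z_{t,\ell})^2\le C_0e^{-\ell/C_0}.
$$

**Remark 3.1.** The last condition is an exponential, directionwise form of $m$-approximability (Hörmann and Kokoszka, 2010). The covariance operators of $U_t$ need not commute or be diagonal in $\{\varphi_k\}$. Put $Z_t=(k^a\langle U_t,\varphi_k\rangle)_{k\ge1}$. The conditions on $U_t$ hold if $Z_t$ is a linear process with independent, standardized, uniformly sub-Gaussian innovation coordinates, exponentially decaying operator coefficients and a boundedly invertible transfer function.

Define
$$
\kappa(x)=\int\frac{\nu(d\rho)}{1-\rho+x},
$$
and from now on let $K,N$ solve (2.1) with $\lambda_j=\kappa(j/n)^2$. The function $\kappa(x)$ is decreasing, $x\kappa(x)$ is nondecreasing, and $1/2\le\kappa(x)\le1/x$ on $(0,1]$.

Put $N(k)=\sum_{j=k}^n\kappa(j/n)^2$. By (2.1), $N(\lfloor K\rfloor+1)\le N\le2N(\lceil K/2\rceil)$. Also $N(2k)\asymp N(k)$ for $k\le n/4$. Therefore
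$$
N\asymp n\int_{K/n}^1\kappa(x)^2dx,\qquad cn^{1/(2b+1)}\le K\le Cn^{1/(b+1)}. \tag{3.1}
$$
Since $\kappa(x)\asymp x^{-\gamma}$ in the fractional case, this gives the table in Section 1.

### 3.2 The estimator

Fix $q\ge2$, and let $m=\lceil C_1\log n\rceil$ for a large absolute constant $C_1$. Set
$$
(\delta,p)=(n^{-1/12},\lceil n^{9/10}\rceil)\ \text{ if }b\le1,\qquad
(\delta,p)=(n^{-1/8},\lceil n^{3/4}\rceil)\ \text{ if }b>1 .
$$

A *design* is a pair $(L,r)$ with $4m\le r\le L$. Let $\mathcal E\subset\mathbb R^L$ consist of the vectors in the span of $\{\sin(\pi jt/(L+1))\}_{t\le L}$, $1\le j\le r$, that are orthogonal to

- all polynomials in $t$ of degree less than $m$, and
- the vectors $\{\cos(\pi j(t-\frac12)/L)\}_{t\le L}$, $0\le j<m$.

Let $W$ be the orthogonal projection on $\mathcal E$.

Cut the sample into $82+2q$ consecutive segments of equal length. Given a design, divide a segment into as many periods of length $3L$ as possible, say $M$, and keep the last third of each period as a block. For block $i$, let $\mathbf X_i$ be the $L\times p$ matrix with entries $k^a\langle X_t,\varphi_k\rangle$, and let $\mathbf Y_i$ be the vector of responses. The segment yields
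$$
G=\sum_{i=1}^M\mathbf X_i^\top W\mathbf X_i,\qquad g=\sum_{i=1}^M\mathbf X_i^\top W\mathbf Y_i .
$$
With $L_0=\lceil4m/\delta\rceil$ and $L_k=\lceil mn/k\rceil$, we use the *fine* design $(L_0,L_0)$, the *auxiliary* design $(L_0,4m)$ and the *coarse* designs $(L_k,\lceil\delta L_k\rceil)$.

**Selection (segment 1).** Consider the numbers $k=2^i\lceil n^{1/(2b+1)}\rceil\le n^{1/(b+1)}$, $i\ge0$. Let $\hat N_k$ be the larger of the values of $\operatorname{tr}G/p$ for the fine design and the coarse design with index $k$. Let $\hat K$ be the smallest $k$ with $k^{2b+1}\ge\hat N_k$, or the largest $k$ if there is none. The design attaining $\hat N_{\hat K}$ is the *working* design, and $G,g$ henceforth refer to it. Put
$$
J=\lceil\hat K^{(4b+2)/(4b+1)}\rceil,\qquad \Lambda=\operatorname{diag}(k^{2a}\mathbf 1\{k\le J\}).
$$

**Pilot (segment 2).** Let $\hat\theta$ minimize the penalized criterion $\vartheta^\top G\vartheta-2g^\top\vartheta+\hat K\sum_k k^{2b}\vartheta_k^2$ over vectors supported on the first $\hat K$ coordinates.

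**Inversion (segments 2–82).** If the working design is fine, put $\tilde G=G$ on each segment. Otherwise put $\tilde G=\hat c\,G_{\rm aux}$, where $G_{\rm aux}$ uses the auxiliary design and $\hat c=\operatorname{tr}G/\operatorname{tr}G_{\rm aux}$ is computed once, on segment 2. Let $H_0$ be the inverse of $\tilde G$ on segment 2. Using a fresh segment in each step, compute
$$
H_k=H_{k-1}+H_0(I-\tilde G_kH_{k-1}),\qquad k=1,\dots,40 .
$$
Do this twice on disjoint segments, and call the results $H^{(1)}$ and $H^{(2)}$.

**Correction (last $2q$ segments).** On the $i$th of these segments put
$$\tilde\theta_i=\hat\theta+H(g-G\hat\theta),$$
with $H=H^{(1)}$ for odd $i$ and $H=H^{(2)}$ for even $i$.

### 3.3 Self-normalization

Define
$$
T_i=\tilde\theta_{2i-1}^\top\Lambda\tilde\theta_{2i},\qquad
\hat{\mathbb T}=\frac1q\sum_{i=1}^qT_i,\qquad
\hat{\mathbb V}^2=\frac1{q(q-1)}\sum_{i=1}^q(T_i-\hat{\mathbb T})^2,
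$$
and let $d_J=\sum_{k\le J}\beta_k^2$. Below, "uniformly" means along every sequence of slopes in $\mathcal B$, measures $\nu$, and processes satisfying Assumption 3 with the same $C_0$.

**Theorem 3.1.** *Under Assumptions 2 and 3, uniformly,*
$$
\frac{\hat{\mathbb T}-d_J}{\hat{\mathbb V}}\xrightarrow{d}t_{q-1},\qquad
\hat{\mathbb V}=O_p(r_N),\qquad 0\le d_0-d_J\le QJ^{-2s}=O_p(r_N).
$$
*If $s>a+1/4$ and $d_0$ is bounded away from zero, the limit also holds with $d_0$ in place of $d_J$.*

Let $t_\alpha$ be the $\alpha$-quantile of Student's $t_{q-1}$ distribution. We reject $H_0$ in (1.2) if
$$
\hat{\mathbb T}>\Delta+t_{1-\alpha}\hat{\mathbb V}, \tag{3.2}
$$
and we use the confidence interval
$$
\hat{\mathcal I}=\big[\hat{\mathbb T}-t_{1-\alpha/2}\hat{\mathbb V},\ \hat{\mathbb T}+t_{1-\alpha/2}\hat{\mathbb V}+QJ^{-2s}\big].
$$

**Theorem 3.2.** *Suppose that Assumptions 2 and 3 hold, $\alpha\in(0,1/2)$ and $\Delta\in(0,Q)$.*

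*(i) Uniformly, $\hat{\mathcal I}$ has asymptotic coverage at least $1-\alpha$ and length $O_p(r_N)$.*

*(ii) Uniformly, the test (3.2) has asymptotic level at most $\alpha$, and its power tends to one if $(d_0-\Delta)/r_N\to\infty$. If $d_0=\Delta$ and $s>a+1/4$, its rejection probability tends to $\alpha$.*

*(iii) For every sequence of measures $\nu$, neither this length nor this separation can be replaced by $o(r_N)$ uniformly over $\mathcal B$. This remains true if $\nu$ and the laws of $U$ and $\varepsilon$ are known, in the case of independent Gaussian observations $U_t$, $\varepsilon_t$.*

**Remark 3.2.** Comparing the upper endpoint of $\hat{\mathcal I}$ with $\Delta$ gives a rate-optimal test of $d_0\ge\Delta$, which can certify that an effect is negligible.

**Remark 3.3.** The procedure uses $a$ and $s$, and the upper endpoint uses $Q$. The tail and short-run conditions are stronger than those of Dette and Tang (2022). The number of segments is chosen for the proof, and we make no claim about small samples.

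## A Theoretical details of main results

For $J\asymp N^{2/(4b+1)}$ we have $J/K\to\infty$ and
$$
J^{-2s}\asymp J^{2a+1/2}/N,\qquad \|\Lambda\theta\|\le Q^{1/2}J^{(a-s)_+},\qquad \operatorname{tr}\Lambda^2\asymp J^{4a+1}.
$$
Consequently
$$
\sigma_n:=\|\Lambda\theta\|N^{-1/2}+J^{2a+1/2}/N\le Cr_N .
$$

### A.1 Proof of Theorem 2.1

Multiplying the data by $R^{-1/2}$ and a suitable orthogonal matrix gives the equivalent model
$$
y=\Xi\theta+e,\qquad e\sim\mathcal N(0,\Sigma),\quad\Sigma=\operatorname{diag}(\lambda_j^{-1}), \tag{A.1}
$$
where $\Xi$ has independent standard normal entries. Denote its rows by $\xi_j^\top$.

We use Gordon's (1985) inequality together with Gaussian concentration. If $\Xi'$ is standard Gaussian with $k$ columns and $D\succeq0$, then with probability at least $1-2e^{-x^2/2}$,
$$
\sup_{\|v\|=1}\big|\|D^{1/2}\Xi'v\|-(\operatorname{tr}D)^{1/2}\big|\le\|D\|^{1/2}(\sqrt k+1+x). \tag{A.2}
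$$

*Part (i).* The weights $w_j=\min(\lambda_j,K^{2b})$ are at most $N/K$. So the rows can be split into three groups, each of total weight at least $N/4$. For fixed $\vartheta$, the score $\sum w_j\xi_j(y_j-\xi_j^\top\vartheta)$ of a group has mean $(\sum w_j)(\theta-\vartheta)$. Its covariance is at most $N(1+2K^{2b}\|\theta-\vartheta\|^2)I$.

On the first group, fit the first $\lfloor K/16\rfloor$ coordinates by weighted least squares. By (A.2), the Gram matrix exceeds $cNI$ with probability tending to one. The score bound at the truncation of $\theta$ then gives $\|\hat\theta-\theta\|=O_p(K^{-b})$.

On each of the other groups, add to $\hat\theta$ the score at $\hat\theta$ divided by the group's weight. Given $\hat\theta$, the resulting $\tilde\theta_2,\tilde\theta_3$ are independent and unbiased, with covariances at most $O_p(N^{-1})I$. Taking $J=\lceil N^{2/(4b+1)}\rceil$, we obtain $\tilde\theta_2^\top\Lambda\tilde\theta_3=d_J+O_p(\sigma_n)=d_0+O_p(r_N)$.

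*Part (ii).* Let $K_0=\lceil4K\rceil$. Under both hypotheses, draw $\theta_k$ for $K_0<k\le2K_0$ independently from $\mathcal N(0,\eta_1/N)$. Their contribution to $\sum k^{2s}\beta_k^2$ is at most $C\eta_1$ with probability tending to one. Their contribution to $d_0$ has mean $o(1)$ and standard deviation $O(K^{2a+1/2}/N)=o(r_N)$. Fix $\eta_1$ with $\Delta+C\eta_1<Q$.

Given the corresponding columns $\Xi_0$, these coordinates turn the noise covariance into
$$\Omega=\Sigma+\eta_1N^{-1}\Xi_0\Xi_0^\top .$$
We claim that, with probability tending to one,
$$
\operatorname{tr}\Omega^{-1}\le CN. \tag{A.3}
$$
Use subscript 1 for the at most $K$ rows with $\lambda_j\ge K^{2b}$, and subscript 2 for the others. By (A.2), with probability tending to one, $\|\Xi_{01}^\top x_1\|\ge\frac12\sqrt K\|x_1\|$ for all $x_1$, and $\|\Sigma_2^{-1/2}\Xi_{02}\|\le C\sqrt N$. Thus
$$
\tfrac12\sqrt K\|x_1\|\le\|\Xi_0^\top x\|+C\sqrt N\|\Sigma_2^{1/2}x_2\|\le C(Nx^\top\Omega x)^{1/2}.
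$$
Together with $\Omega\succeq\Sigma$, this gives $\Omega\succeq c\operatorname{diag}(w_j^{-1})$, which proves (A.3). We condition on this event.

Suppose first that $s\ge a+1/4$, so that $r_N\asymp N^{-1/2}$. Take two values of $\beta_1$ at distance $\eta_2N^{-1/2}$, such that the two prior means of $d_0$ have midpoint $\Delta$. These means differ by at least $c\eta_2r_N$. The Kullback–Leibler divergence between the two mixtures is $\eta_2^2\operatorname{tr}\Omega^{-1}/(2N)\le C\eta_2^2$.

Suppose next that $s<a+1/4$, and put $u=\eta_2\sqrt J/N\asymp\eta_2J^{-2b}$. Add a vector $\vartheta$ of independent symmetric signs times $\sqrt{u/J}$. Place it on $(J,2J]$ under the first hypothesis and on $(4J,5J]$ under the second. It contributes at most $C\eta_2$ to the smoothness constraint, and the two prior means of $d_0$ differ by at least $c\eta_2r_N$. Choose a common $\beta_1$ that puts their midpoint at $\Delta$, and subtract its effect from $y$.

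Compare each mixture with the law under which $y\sim\mathcal N(0,\Omega+uI)$ is independent of the remaining columns. Rotate to the eigenvectors of $\Omega$, with eigenvalues $\omega_j$. For one row, Mehler's formula shows that the likelihood ratios of $\vartheta$ and $\vartheta'$ have inner product
$$
\Big(1-\frac{\langle\vartheta,\vartheta'\rangle}{\omega_j+u}\Big)^{-1}\le1+\frac{|\langle\vartheta,\vartheta'\rangle|}{\omega_j}.
$$
By (A.3), with independent signs $\zeta_k$,
$$
1+\chi^2\le E\exp\Big(C\eta_2J^{-1/2}\Big|\sum_{k\le J}\zeta_k\Big|\Big).
$$
The right side tends to one as $\eta_2\to0$, uniformly in $J$.

In both cases, a small $\eta_2$ makes the total variation distance between the mixtures less than $\eta/2$ for large $n$. With probability tending to one, the priors lie in the two sets of the theorem. ∎

### A.2 Proof of Theorem 3.1

For $\psi\in\mathcal E$, let $f_u(\psi)=\sum_{t=1}^L\psi_t\pi_{t-u}$, $u\in\mathbb Z$, where $\pi_j=0$ for $j<0$. For an orthonormal basis $\{\psi_i\}$ of $\mathcal E$, put
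$$
B=\sum_if(\psi_i)f(\psi_i)^\top,\qquad w=\operatorname{tr}B .
$$

**Step 1: independent blocks.** Index a block by $1,\dots,L$. Replace all innovations before its period by fresh independent copies. Replace $\psi^\top\mathbf X_i$ by the first $p$ coordinates of $\sum_{u\in\mathbb Z}f_u(\psi)Z_u$, and make the corresponding change in the responses.

The new blocks of a design are i.i.d., and different segments are independent. For unit vectors $x,x'$, a block contributes $z^\top Bz'$ to $x^\top Gx'$, where $z_u=\langle Z_u,x\rangle$ and $z'_u=\langle Z_u,x'\rangle$.

By Lemma B.1(iii) and Assumption 3, each entry of $G$ and $g$ changes by at most $n^C(2^{-m}+e^{-cL_0})$ in mean. Given the selection, $T_i$ is obtained from these entries by a fixed number of matrix products and inversions. The steps below show that, with probability tending to one, all factors and inverses are bounded by $n^C$. These exponents are absolute, because $\|\Lambda\|\le CN\le Cn^2$. As $\sigma_n\ge cn^{-2}$, a large $C_1$ makes the change in $T_i$ of order $o_p(\sigma_n)$. We therefore work with the new blocks. The selection is still made from the original first segment, which is independent of all later new blocks.

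**Step 2: selection.** By Lemma B.1(i), $Mw\asymp n\int_{m/L}^{r/L}\kappa^2$ for every design. The larger of the fine and the $k$th coarse value is therefore of order $N(k)$.

Every design has $M\ge n^c$, and there are $O(\log n)$ designs. Lemma B.2 and Chebyshev's inequality give $\hat N_k\asymp N(k)$ for all $k$ simultaneously, with probability tending to one. By (3.1) and the inequalities preceding it, $\hat K\asymp K$, and the working design has $Mw\asymp N$.

Condition on this event, and write $K=\hat K$ and $N=\hat K^{2b+1}$. A coarse working design has $M\asymp K/m$. The fine and auxiliary designs have $M_0\asymp n\delta/m$ blocks, and $M_0/K\to\infty$. In either case Lemma B.1(i) gives
$$
\|B\|\le CN/K,\qquad w\le CmN/K . \tag{A.4}
$$

**Step 3: scores and pilot.** Define an operator $\bar\Gamma$ on $\ell^2$ by $x^\top\bar\Gamma x'=ME(z^\top Bz')/N$. Then $\bar\Gamma\asymp I$, and its restriction to $\mathbb R^p$ is $\Gamma=EG/N$.

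Fix $\vartheta$ with $\|\theta-\vartheta\|=O(K^{-b})$. The score $g-G\vartheta$ has mean $N\Pi_p\bar\Gamma(\theta-\vartheta)$. In a unit direction $x$, one block contributes
$$
z^\top B\langle Z,\theta-\vartheta\rangle+f(W\varepsilon)^\top z .
$$
The two terms are uncorrelated, since the errors are centred and independent of $Z$. By Lemma B.2(i) and (A.4), the first has variance $O(w)$ and fourth moment $O(m^2w^2)$. Apply Assumption 3 first given $\varepsilon$ and then to $\varepsilon$. This shows that the second has variance of exact order $E\|f(W\varepsilon)\|^2\asymp w$, and fourth moment $O(w^2)$. Hence
$$
\operatorname{cov}(g-G\vartheta)\asymp NI,\qquad \sum_{\text{blocks}}E(\text{centred contribution})^4=O(m^2N^2/M)=o(N^2). \tag{A.5}
$$

Let $P=K\operatorname{diag}(k^{2b})_{k\le K}$, and let $G_K$ be the leading $K\times K$ submatrix of $G$. Then
$$
\hat\theta-\Pi_K\theta=(G_K+P)^{-1}\{\Pi_K(g-G\Pi_K\theta)-P\Pi_K\theta\}.
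$$
The vector in braces has norm $O_p(NK^{-b})$, by (A.5) and $\|P\Pi_K\theta\|\le Q^{1/2}K^{b+1}$. The inverse has norm $O_p(1/N)$, by Lemma B.2(iv) in the fine case and Lemma B.3 in the coarse case. Thus
$$
\|\hat\theta-\theta\|=O_p(K^{-b}).
$$

**Step 4: inversion.** Let $\Gamma'$ be the mean of $\tilde G/N$ on a fresh segment, given segment 2. In the fine case $\Gamma'=\Gamma$.

In the coarse case, Lemma B.2(iii) shows that both traces in $\hat c$ have relative error $o_p(K^{-1/2})$. By Lemma B.2(ii), $EG$ and $EG_{\rm aux}$ are multiples of the same matrix, up to relative error $O(\delta^2)$. Therefore
$$
\|\Gamma'-\Gamma\|=O(\delta^2)+o_p(K^{-1/2}). \tag{A.6}
$$

Write $A_k=NH_k$, $\Gamma_k=\tilde G_k/N$ and $F=I-A_0\Gamma'$. By Lemma B.2(iv), the norms of $F$, $A_0-\Gamma'^{-1}$ and $\Gamma_k-\Gamma'$ are $O_p(m^{1/2}n^{-1/120})$. The recursion gives
$$
A_{40}-\Gamma'^{-1}=F^{40}(A_0-\Gamma'^{-1})-\sum_{k=1}^{40}F^{40-k}A_0(\Gamma_k-\Gamma')A_{k-1}.
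$$
The first term has norm $o_p(n^{-1/3})=o_p(K^{-1/2})$. Given the earlier segments, each bilinear form of $\Gamma_k-\Gamma'$ in unit vectors is centred, with variance $O_p(1/M_0)$. Consequently
$$
\|NH^{(i)}-\Gamma'^{-1}\|=o_p(1),\qquad x^\top(NH^{(i)}-\Gamma'^{-1})x'=o_p(K^{-1/2})\|x\|\|x'\|, \tag{A.7}
$$
whenever $x,x'$ do not depend on the forty segments used for $H^{(i)}$.

**Step 5: bias.** Put $v=\Pi_p\bar\Gamma(\theta-\hat\theta)$ and $\theta'=\hat\theta+\Gamma'^{-1}v$, so that $\|v\|=O_p(K^{-b})$. Given the first 82 segments, the odd and even corrected estimates have means
$$
\mu_i=\theta'+e_i,\qquad e_i=(NH^{(i)}-\Gamma'^{-1})v,\qquad i=1,2 .
$$
By (A.6), $e=\theta'-\Pi_p\theta$ satisfies
$$
\|e\|=O_p(\delta^2K^{-b}+p^{-b})+o_p(N^{-1/2}).
$$
We bound this using $K\le n^{1/(b+1)}$.

- If $b>1$, then $\delta^2=o(K^{-1/2})$ and $N\le n^{(2b+1)/(b+1)}=o(n^{3b/2})$. So $\|e\|=o_p(N^{-1/2})$.
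- If $b\le1$, then $s<a$, $J=O(n^{8/9})=o(p)$ and $(K/J)^b\ge cn^{-1/9}\gg\delta^2$. So $\|e\|=o_p(J^{-b})$.

In both cases $2(\Lambda\theta)^\top e+e^\top\Lambda e=o_p(\sigma_n)$. Moreover, $\|e\|+\|e_i\|=o_p(\sqrt{J/N})$, and hence
$$
\|\Lambda(\theta'-\theta)\|+\|\Lambda(\mu_i-\theta)\|=o_p(N^{1/2}\sigma_n). \tag{A.8}
$$
Now expand
$$
\mu_1^\top\Lambda\mu_2-d_J=2(\Lambda\theta)^\top e+e^\top\Lambda e+(\Lambda\theta')^\top e_1+(\Lambda\mu_1)^\top e_2 .
$$
By (A.7) and (A.8), the last two terms are $o_p(K^{-1/2-b}N^{1/2}\sigma_n)=o_p(\sigma_n)$. Thus $\mu_1^\top\Lambda\mu_2=d_J+o_p(\sigma_n)$.

**Step 6: limit law.** Given the first 82 segments, $T_1,\dots,T_q$ are i.i.d. On events of arbitrarily high probability, (A.5) and (A.7) verify the hypotheses of Lemma B.4. By that lemma and (A.8), the conditional standard deviation $s_n$ of $T_i$ is of order $\sigma_n$. Together with Step 5,
$$
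\big((T_i-d_J)/s_n\big)_{i\le q}\xrightarrow{d}\mathcal N(0,I_q).
$$
This gives the Student limit and $\hat{\mathbb V}=O_p(r_N)$. The bound on $d_0-d_J$ follows from $\beta\in\mathcal B$.

Finally, $\|\Lambda\theta\|^2\ge d_J$, and $J^{-2s}=o(N^{-1/2})$ if $s>a+1/4$. Under the conditions of the last assertion, therefore, $d_0-d_J=o(\sigma_n)$. ∎

### A.3 Proof of Theorem 3.2

Parts (i) and (ii) follow from Theorem 3.1, since $d_J\le d_0\le d_J+QJ^{-2s}$.

For (iii), let the $\varepsilon_t$ and all coordinates of all $Z_t$ be independent standard normal variables. Then Assumptions 1 and 3 both hold, with $S=I$. The eigenvalues of $R$ satisfy $\lambda_j\le C\kappa(j/n)^2$. For $j\ge2$ this follows from (B.2) below, with $L=n$, and the min–max principle. For $j=1$ it follows from $\sum_{j<n}\pi_j\le2\kappa(1/n)$.

Raising the eigenvalues to these bounds reduces the noise in (A.1), and the resulting effective sample size is of order $N$. So Theorem 2.1(ii) applies and gives the claim for tests.

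Given a confidence interval, decide for the first set of that theorem when the interval meets $(-\infty,\Delta-cr_N]$. It follows that, for some $\beta\in\mathcal B$, the length is at least $2cr_N$ with probability at least $1-2\alpha-\eta-o(1)$. ∎

## B Auxiliary lemmas

Write $(\nabla f)_u=f_u-f_{u-1}$. Lemmas B.2 and B.3 concern the independent blocks of Step 1.

**Lemma B.1.** *Uniformly in $\nu$, for every design and $\psi\in\mathcal E$:*

*(i) $w\asymp\sum_{j=m}^r\kappa(j/L)^2$ and $\|B\|\le Cw/m$;*

*(ii) $\|\nabla f(\psi)\|\le C(r/L)\|f(\psi)\|$ and $\|f(\psi)\|_\infty^2\le C(r/L)\|f(\psi)\|^2$;*

*(iii) $\sum_{u\le-L}|f_u(\psi)|\le CL^{3/2}2^{-m}\|\psi\|$.*

*Proof.* For $0<\omega\le\pi$, the number $(1-\rho e^{i\omega})^{-1}$ lies in the first quadrant and has modulus of order $(1-\rho+\omega)^{-1}$. So for any $\psi$ with zero sum, Parseval's identity gives
$$
\|f(\psi)\|^2\asymp\int_{-\pi}^\pi\kappa(|\omega|)^2|\hat\psi(\omega)|^2d\omega .
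$$
Put $x=j/L$.

If $\psi$ lies in the span of the first $j$ sines, then $\|\nabla\psi\|\le\pi x\|\psi\|$ after extension by zero. Hence half of the mass of $|\hat\psi|^2$ lies in $|\omega|\le Cx$. Using also $\omega^2\kappa(|\omega|)^2\le\kappa(x)^2(x^2+\omega^2)$, we get
$$
\|f(\psi)\|\ge c\kappa(x)\|\psi\|,\qquad\|\nabla f(\psi)\|\le Cx\kappa(x)\|\psi\|. \tag{B.1}
$$

If $\psi$ is orthogonal to the cosines with indices $0,\dots,j-1$, its sequence of partial sums has norm at most $C\|\psi\|/x$. Since $\kappa(|\omega|)^2\le\kappa(x)^2(1+x^2/\omega^2)$,
$$
\|f(\psi)\|\le C\kappa(x)\|\psi\|. \tag{B.2}
$$

The space $\mathcal E$ has codimension at most $2m$ in the span of the $r$ sines. By the min–max principle, the $i$th eigenvalue of $B$ is at most $C\kappa((i+m)/L)^2$, and it is of this exact order for $i\le r-2m$. This proves (i). Part (ii) follows from (B.1) with $j=r$ and $\|f\|_\infty^2\le2\|f\|\|\nabla f\|$.

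For $u\le-L$, the $m$th derivative of $t\mapsto\rho^{t-u}$ on $[1,L]$ is bounded by $m!/|u|^m$. As $\psi$ annihilates polynomials of degree less than $m$, Taylor expansion at the midpoint gives $|f_u(\psi)|\le\sqrt L\|\psi\|(L/(2|u|))^m$. Summation gives (iii). ∎

**Lemma B.2.** *For unit directions $x,x'$:*

*(i) $Ez^\top Bz\asymp w$, the sub-exponential norm of $z^\top Bz'$ is at most $Cw$, and $\operatorname{var}(z^\top Bz')\le Cw\|B\|$;*

*(ii) $\|EG-Mw\Gamma_\infty\|\le C(r/L)^2Mw$, where $\Gamma_\infty\asymp I$ is the long-run covariance of $\Pi_pZ_t$;*

*(iii) $\operatorname{var}(\operatorname{tr}G)\le CM^{-1}(p^{-1}+r/L)(E\operatorname{tr}G)^2$;*

*(iv) if $p=o(M)$, then $\|G-EG\|=O_p(w\sqrt{pM})$.*

*Proof.* By interpolation, the approximation in Assumption 3 is also exponential in $L^4$. Resampling the innovations before the largest time gap shows that autocovariances and fourth-order joint cumulants, in unit directions, decay exponentially in that gap. They are therefore uniformly summable. In particular, the covariance of the array $(Z_{uk})$ is a bounded operator.

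The first two claims in (i) follow from $z^\top Bz'=\sum_i(f(\psi_i)^\top z)(f(\psi_i)^\top z')$ and Assumption 3. In the variance, the products of covariances contribute at most $C\operatorname{tr}B^2\le Cw\|B\|$. The cumulants contribute at most $C\sum_uB_{uu}^2\le C\operatorname{tr}B^2$, because $B_{tu}^2\le B_{tt}B_{uu}$.

For one block of $\operatorname{tr}G$, the same two contributions are at most $Cp\operatorname{tr}B^2$ and $Cp^2\sum_uB_{uu}^2$. Lemma B.1(ii) gives $B_{uu}\le C(r/L)w$, which proves (iii).

The covariance of $\sum_uf_uZ_u$ is $\sum_h(\sum_uf_uf_{u+h})EZ_0Z_h^\top$, and
$$0\le\|f\|^2-\sum_uf_uf_{u+h}\le h^2\|\nabla f\|^2/2 .$$
With Lemma B.1(ii), this proves (ii).

Part (iv) follows from Bernstein's inequality for sub-exponential variables and a $1/4$-net of the unit sphere. ∎

**Lemma B.3.** *For a coarse working design, $G_K+P\succeq cNI$ with probability tending to one.*

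*Proof.* Let $\chi_i$ be independent standard normal variables, and put $f=\sum_i\chi_if(\psi_i)$. For $0<t\le1/(4C_0\|B\|)$,
$$
Ee^{tz^\top Bz/2}=Ee^{\sqrt t f^\top z}\le Ee^{C_0t\|f\|^2}\le e^{2C_0tw}.
$$
Take $t\asymp K/N$. Markov's inequality and a $1/4$-net give $\|G_K\|\le CN$ with probability tending to one.

For the lower tail, fix $f$ and replace $z_u$ by the $\ell$-dependent sequence $z_{u,\ell}$, with $\ell=\lceil\log^2n\rceil$. This changes $f^\top z/\|f\|$ in $L^2$ by less than any power of $n$.

A centred $\ell$-dependent sum of variance one is within Wasserstein distance $C\ell^2\sum E|\text{summand}|^3$ of the standard normal law (Barbour, Karoński and Ruciński, 1989). With Lemma B.1(ii), this yields
$$
|E(e^{itf^\top z}\mid f)|\le e^{-ct^2\|f\|^2}+C\ell^2\delta^{1/2}t\|f\| .
$$
Take $t^2=m/w$ and average over $f$. Since $m\|B\|/w\le C$,
$$
Ee^{-mz^\top Bz/(2w)}\le\det(I+2cmB/w)^{-1/2}+C\ell^2(\delta m)^{1/2}\le e^{-c_1m}
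$$
for some $c_1>0$. The last step uses $m=O(\log n)$.

Independence of the blocks now gives, for each unit $x$,
$$P(x^\top Gx\le c_1Mw)\le e^{-c_1mM/2}\le e^{-cK}.$$
Use the bound on $\|G_K\|$ and a net of sufficiently small fixed mesh. This shows that $G\succeq cNI$ on the first $\lfloor c_2K\rfloor$ coordinates, for a small $c_2>0$.

Finally, split $x\in\mathbb R^K$ as $x_1+x_2$ at that coordinate. Then
$$c\sqrt N\|x_1\|\le\|G_K^{1/2}x\|+C\sqrt N\|x_2\|,\qquad N\|x_2\|^2\le c_2^{-2b}x^\top Px .$$
These two inequalities prove the lemma. ∎

**Lemma B.4.** *Let $\zeta_1,\zeta_2$ be independent sums of independent centred vectors, with covariances $V_1,V_2\asymp I/N$. Suppose that, uniformly over unit directions, the fourth moments of the summands add up to $o(N^{-2})$. Then for any vectors $\mu_1,\mu_2$, the variable $(\mu_1+\zeta_1)^\top\Lambda(\mu_2+\zeta_2)$ is asymptotically normal after standardization. Its variance is of order*
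$$
(\|\Lambda\mu_1\|^2+\|\Lambda\mu_2\|^2)/N+J^{4a+1}/N^2 .
$$

*Proof.* The centred variable equals
$$(\Lambda\mu_2)^\top\zeta_1+\{\Lambda(\mu_1+\zeta_1)\}^\top\zeta_2,$$
which gives the order of the variance. By Lyapunov's theorem, linear forms in either $\zeta_i$ are asymptotically normal, uniformly in the direction.

Given $\zeta_1$, the second term has variance $(\mu_1+\zeta_1)^\top A(\mu_1+\zeta_1)$, where $A=\Lambda V_2\Lambda$. This quantity has mean $\mu_1^\top A\mu_1+\operatorname{tr}(AV_1)$, and its variance is at most
$$
C\|A\|\|V_1\|\{\mu_1^\top A\mu_1+\operatorname{tr}(AV_1)\}+o(N^{-2})(\operatorname{tr}A)^2 .
$$
Since $\|A\|\|V_1\|\le CJ^{4a}/N^2=o(\operatorname{tr}AV_1)$, its ratio to its mean tends to one in probability. So the standardized second term is asymptotically normal and independent of $\zeta_1$. The first term is asymptotically normal too, and the claim follows. ∎
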